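# A short proof of the Levin–Shen–van Strien transversality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin, Shen and van Strien proved that, under a lifting property for holomorphic motions, critical relations either unfold transversally or persist along a positive-dimensional set. For real maps they obtained a positive orientation. We prove this theorem by following one Taylor coefficient under iteration and computing one determinant. We also give a direct proof of their first application, monotonicity of the kneading sequence of $be^{-1/|x|^\ell}+c$. The analytic tools are Cauchy's estimate, the identity theorem and the implicit function theorem.

## 1. Statements and previous work

### The setting of [1]

A *marked map* is a map $g:P_0\cup U\to\mathbb C$, where $P_0=\{c_{0,1},\dots,c_{0,\nu}\}\subset\mathbb C$ and $U\subset\mathbb C$ is open, with the following properties. The points $c_{i,j}=g^i(c_{0,j})$, $i\ge0$, form a finite set $P$ with $P\setminus P_0\subset U$. The map $g$ is holomorphic on $U$, and $g'\ne0$ on $P\setminus P_0$. Put
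$$X=g(P),\qquad \mathbf c=(c_{1,1},\dots,c_{1,\nu}).$$

A *deformation* of $g$ consists of holomorphic functions $G_w(z)$ and $p_1(w),\dots,p_\nu(w)$, for $z\in U$ and $w\in\mathbb C^\nu$ near $\mathbf c$, with $G_{\mathbf c}=g|_U$ and $p_j(\mathbf c)=c_{0,j}$. It is *real* if $P\subset\mathbb R$ and these functions commute with complex conjugation.

Each index $j$ is of one of two types, and gives a *critical relation* $R_j=0$.

- **Type I.** The orbit returns to $P_0$: $c_{q_j,j}=c_{0,\mu(j)}$, with $q_j\ge1$ minimal. Put
$$R_j(w)=G_w^{q_j-1}(w_j)-p_{\mu(j)}(w).$$
- **Type II.** The orbit does not return to $P_0$, and $c_{q_j,j}=c_{l_j,j}$, with $1\le l_j<q_j$ minimal. Put
$$R_j(w)=G_w^{q_j-1}(w_j)-G_w^{l_j-1}(w_j).$$

Let $R=(R_1,\dots,R_\nu)$ and
$$Q=\frac{\det DR(\mathbf c)}{\prod_j (g^{q_j-1})'(c_{1,j})}.$$
*Transversality* means $Q\neq0$, and *positively oriented transversality* means $Q>0$. For a cycle $O\subset X\setminus P_0$ of $g$, let $\kappa_O$ be its multiplier. Let $N_O\ge1$ be the number of type II indices whose orbits land on $O$.

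For $z\in\mathbb C^X$ write $\omega(z)=(z(c_{1,j}))_{j=1}^\nu$, and let $\iota\in\mathbb C^X$ be the inclusion $X\to\mathbb C$. By the implicit function theorem, the equations
$$
\hat z(c_{0,j})=p_j(\omega(z))\quad(c_{0,j}\in X),\qquad
G_{\omega(z)}(\hat z(x))=z(g(x))\quad(x\in X\setminus P_0)
\tag{1}
$$
define a holomorphic map $\Phi:z\mapsto\hat z$ near $\iota$, with $\Phi(\iota)=\iota$. The *transfer operator* is $A=D\Phi(\iota)$.

A *holomorphic motion* of $X$ is a holomorphic curve $\lambda\mapsto h_\lambda\in\mathbb C^X$ on a disc about $0$, with $h_0=\iota$ and each $h_\lambda$ injective. A *lift* of it is a motion equal to $\Phi(h_\lambda)$ for small $\lambda$. The *lifting property* says that every motion has successive lifts which are all defined and uniformly bounded on one disc about $0$. The *real lifting property* asks this only of motions that are real for real $\lambda$.

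We have taken $P$ to be the orbit of $P_0$, as is implicit in the proof of [1, Lemma 2.3]. Enlarging $P$ leaves $R$ unchanged and only strengthens the lifting hypothesis.

### Results

**Theorem A.** *Suppose that the deformation has the lifting property, or is real and has the real lifting property. Let $d=\dim\ker(I-A)$.*

1. *All eigenvalues of $A$ lie in the closed unit disc, and $\{R=0\}$ contains a $d$-dimensional complex submanifold through $\mathbf c$.*
2. *If no $\kappa_O$ equals $1$, then $\dim\ker DR(\mathbf c)=d$, and $\{R=0\}$ coincides with this manifold near $\mathbf c$. Thus exactly one of the following holds: transversality, or $\{R=0\}$ is near $\mathbf c$ a manifold of positive dimension.*
3. *If moreover the deformation is real and $d=0$, then $Q$ has the sign of $\prod_O(1-1/\kappa_O)^{N_O-1}$. In particular $Q>0$ if all the cycles $O$ are repelling, or if all $N_O=1$.*

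For a family $f_c$ of unimodal maps with minimum at $0$, put $\theta_n(c)=\prod_{i=1}^n\operatorname{sgn}f_c^i(0)$. The order on kneading sequences is the lexicographic order on $(\theta_1,\theta_2,\dots)$.

**Theorem B.** *Let $\ell\ge1$, $f(x)=be^{-1/|x|^\ell}$, $f(0)=0$, and $f_c=f+c$. Let $\beta>0$ satisfy $f(\beta)=2\beta$; such a $\beta$ exists exactly when $b\ge2(e\ell)^{1/\ell}$. If $c\ge-\beta$ and $0$ has exact period $q$ under $f_c$, then*
$$
\frac{\partial_s f_s^q(0)|_{s=c}}{(f_c^{q-1})'(c)}=\sum_{n=0}^{q-1}\frac1{(f_c^n)'(c)}>0. \tag{2}
$$
*The kneading sequence of $f_c$ is nondecreasing in $c\in[-\beta,\infty)$.*

### Previous work

The pullback map $\Phi$ goes back to Milnor and Thurston [4]. For the quadratic family, Tsujii [5] proved (2) by combining a spectral bound with a determinant identity.

Apart from small refinements, both theorems above are due to Levin, Shen and van Strien. Part 1 of Theorem A contains the main general result of [1], Theorem 2.1. Positivity for repelling cycles comes from [1, Corollary 2.5]. The manifold statement is in the Main Theorem and Theorem 6.1 of the published version [2]. Theorem B, for $b>2(e\ell)^{1/\ell}$, is [1, Theorem 1.1].

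The simplest proof of Theorem A that I know is theirs, summarized in [3, §3]. It starts with a motion that is invariant to first order. It averages the successive lifts, extracts a convergent subsequence, and proves that the limit is invariant to one higher order. This is repeated for every order, and a further argument passes from these approximate solutions to actual ones. In [1] that last step uses the local structure of finite holomorphic maps. The transfer operator method remains in use; see for example [6].

In [1], Theorem B is deduced from the transfer operator theory, through a covering lemma and a separation theorem.

### What is new

- **The averaging construction is eliminated.** So are the subsequential limits, the induction on the order and the passage from approximate to exact solutions. Lemma 1 replaces them: a first nonzero error term would grow linearly under iteration.
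- **One formula handles all collisions between critical orbits.** Formula (4) needs no analysis of exceptional spectral values, and it determines the sign for attracting cycles too.
- **Theorem B needs no operator theory.** One scalar identity, (8), gives nonvanishing and the sign together.

The linear-growth idea comes from Cartan's uniqueness theorem [7]. We combine it with a Lyapunov–Schmidt reduction. Lemma 1 is a local analogue of results on fixed point sets in bounded domains, such as Vigué's [8]. The operator $B$ in §3 is essentially that of [1, Remark 2.6], and Step 2 of §4 is an explicit form of the separation argument in [1, Theorem 3.1].

No result from these papers is assumed below. We do not revisit the verification of the lifting property for the other families treated in [1].

## 2. The analytic step

**Lemma 1.** *Let $\mathbb K=\mathbb R$ or $\mathbb C$. Let $\Phi:(\mathbb C^N,0)\to(\mathbb C^N,0)$ be a holomorphic germ with Taylor coefficients in $\mathbb K$, and let $A=D\Phi(0)$. Suppose that for every holomorphic germ $\gamma:(\mathbb C,0)\to(\mathbb C^N,0)$ with coefficients in $\mathbb K$, each Taylor coefficient of $\Phi^k\circ\gamma$ is bounded in $k$.*

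*Then the eigenvalues of $A$ lie in the closed unit disc, and the fixed points of $\Phi$ near $0$ form a complex submanifold of dimension $d=\dim\ker(I-A)$.*

*Proof.* Taking $\gamma(\lambda)=\lambda v$ shows that $A^kv$ is bounded for every $v\in\mathbb K^N$. This gives the first claim.

Let $\pi$ be a linear projection onto $\operatorname{im}(I-A)$ with entries in $\mathbb K$. The map $z\mapsto\pi(z-\Phi(z))$, with values in $\operatorname{im}(I-A)$, has surjective derivative $I-A$ at $0$. By the implicit function theorem, its zero set $M$ is a $d$-dimensional manifold near $0$, with a parametrization $\psi:(\mathbb C^d,0)\to(M,0)$ whose coefficients lie in $\mathbb K$. Every fixed point near $0$ lies in $M$. We prove the converse.

Let $u\in\mathbb K^d$ and $\gamma(\lambda)=\psi(\lambda u)$. If $\Phi\circ\gamma\ne\gamma$, write
$$\Phi\circ\gamma=\gamma+a\lambda^m+O(\lambda^{m+1}),\qquad a\ne0,\quad m\ge1 .$$
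Then $\pi a=0$, since $\gamma$ lies in $M$. As $D\Phi(z)=A+O(|z|)$, for any vector $v$ we have
$$\Phi\bigl(\gamma+v\lambda^m+O(\lambda^{m+1})\bigr)=\gamma+(a+Av)\lambda^m+O(\lambda^{m+1}).$$
Hence
$$\Phi^k\circ\gamma=\gamma+(a+Aa+\dots+A^{k-1}a)\lambda^m+O(\lambda^{m+1}).$$
By hypothesis the sum in parentheses is bounded in $k$. But $(I-\pi)A=I-\pi$, so $I-\pi$ maps that sum to $ka$. This is a contradiction.

Thus $\Phi\circ\psi-\psi$ vanishes near $0$ in $\mathbb K^d$, and therefore identically. ∎

**Proof of Theorem A, part 1.** Every holomorphic curve through $\iota$ is a holomorphic motion on a small disc. So the lifting property and Cauchy's estimate give the hypothesis of Lemma 1, with the origin moved to $\iota$. Under the real lifting property we take $\mathbb K=\mathbb R$; here $\Phi$ has real coefficients by uniqueness of the solution of (1). We obtain the spectral bound and a $d$-dimensional manifold $M$ of fixed points.

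Let $z\in M$ and $w=\omega(z)$. Equations (1) with $\hat z=z$ give
$$z(c_{i,j})=G_w^{i-1}(w_j)\quad(1\le i\le q_j),\qquad z(c_{0,j})=p_j(w)\quad(c_{0,j}\in X).$$
Therefore $R(w)=0$. Every point of $X$ is some $c_{i,j}$ with $1\le i\le q_j$, so these formulas also give a holomorphic left inverse of $\omega|_M$. Hence $\omega$ embeds a neighbourhood of $\iota$ in $M$ into $\{R=0\}$. ∎

## 3. The linear algebra

Differentiating (1) gives
$$
(Av)(x)=s(x)\,v(g(x))+L_x(\omega(v)), \tag{3}
$$
where the numbers $s(x)$ and the linear forms $L_x$ are as follows:

- for $x\notin P_0$, $s(x)=1/g'(x)$ and $L_x=-s(x)\,\partial_wG_w(x)|_{w=\mathbf c}$;
- for $x=c_{0,j}$, $s(x)=0$ and $L_x=Dp_j(\mathbf c)$.

**Lemma 2.** *If no $\kappa_O$ equals $1$, then $\dim\ker DR(\mathbf c)=\dim\ker(I-A)$, and*
$$
Q=\det(I-A)\prod_O(1-1/\kappa_O)^{N_O-1}. \tag{4}
$$

*Proof.* We write (3) as if the $\nu$ orbits were disjoint. Put $n_j=q_j$ for type I and $n_j=q_j-1$ for type II, and let
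$$J=\{(i,j):1\le j\le\nu,\ 1\le i\le n_j\}.$$
Define $\sigma:J\to J$ by $\sigma(i,j)=(i+1,j)$ for $i<n_j$. Put $\sigma(n_j,j)=(1,\mu(j))$ for type I and $\sigma(n_j,j)=(l_j,j)$ for type II. Then $c_{\sigma(i,j)}=g(c_{i,j})$. On $\mathbb C^J$ define
$$(Sv)_{i,j}=s(c_{i,j})\,v_{\sigma(i,j)},\qquad (Bv)_{i,j}=(Sv)_{i,j}+L_{c_{i,j}}(v_{1,1},\dots,v_{1,\nu}).$$

*Comparison of $B$ with $A$.* Identify $\mathbb C^X$ with the subspace $E$ of vectors whose entry $v_{i,j}$ depends only on the point $c_{i,j}$. Both $S$ and $B$ preserve $E$, and $B|_E=A$. Since $B-S$ takes values in $E$, they induce the same operator $\bar S$ on $\mathbb C^J/E$.

For a weighted shift such as $S$, the determinant of $I-S$ has one factor for each cycle of the index map, namely $1$ minus the product of the weights along that cycle. The nonperiodic indices contribute a unipotent block. Here cycles through $P_0$ contribute $1$, since $s=0$ on $P_0$. Each cycle $O$ occurs $N_O$ times in $J$ and once in $X$. Therefore
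$$\det(I-\bar S)=\frac{\det(I-S)}{\det(I-S|_E)}=\prod_O(1-1/\kappa_O)^{N_O-1}\ne0 .$$
It follows that $\ker(I-B)=\ker(I-A)$, and that $\det(I-B)$ is the right side of (4).

*Comparison of $B$ with $DR$.* Let $T_{i,j}$ be the differential at $\mathbf c$ of $w\mapsto G_w^{i-1}(w_j)$. By the chain rule,
$$T_{1,j}u=u_j,\qquad T_{i,j}=s(c_{i,j})T_{i+1,j}+L_{c_{i,j}}\quad(1\le i<q_j).$$
So the vector $Tu=(T_{i,j}u)_{(i,j)\in J}$ satisfies
$$
((I-B)Tu)_{i,j}=\begin{cases}0,& i<n_j,\\ DR_j(\mathbf c)u,& i=n_j,\ \text{type I},\\ s(c_{q_j-1,j})\,DR_j(\mathbf c)u,& i=n_j,\ \text{type II}.\end{cases}
$$

In the matrix $I-B$, replace each column $(1,k)$ by $(I-B)Te_k$. This only adds multiples of columns with $i\ge2$. Next, for each $j$, move row $(n_j,j)$ in front of the rows $(1,j),\dots,(n_j-1,j)$. This multiplies the determinant by $\prod_j(-1)^{n_j-1}$.

The resulting matrix is block triangular for the splitting of $J$ into $\{i=1\}$ and $\{i\ge2\}$. Its first diagonal block is $DR(\mathbf c)$, with each type II row multiplied by $s(c_{q_j-1,j})\neq0$. Its second diagonal block is triangular, with nonzero diagonal entries $-s(c_{i,j})$, $1\le i<n_j$. Hence $\dim\ker(I-B)=\dim\ker DR(\mathbf c)$. The signs cancel, leaving
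$$\det(I-B)=\det DR(\mathbf c)\prod_j\prod_{i=1}^{q_j-1}s(c_{i,j})=Q.\qquad∎$$

**Proof of Theorem A, parts 2 and 3.** By Lemma 2, $DR(\mathbf c)$ has rank $\nu-d$. Choose $\nu-d$ components of $R$ with independent differentials. Near $\mathbf c$ their common zero set is a $d$-dimensional manifold. It contains $\{R=0\}$, which contains the $d$-dimensional manifold of part 1. So the three sets agree near $\mathbf c$. This proves part 2.

Suppose the deformation is real and $d=0$. By part 1, the real monic polynomial $\det(\rho I-A)$ has no zero in $[1,\infty)$. Thus $\det(I-A)>0$, and (4) gives part 3. ∎

**Remark.** The product in (4) can be negative. Let $\nu=2$, $P_0=\{\pm1\}$, $g(\pm1)=0$, and $G_w(z)=z/2+w_1$ near $z=0$, with $p_1,p_2$ constant. Then $X=\{0\}$ and $\Phi$ is constant, so the lifting property holds. But $R=(w_1/2,\ w_1-w_2/2)$ and $Q=-1$. Excluding parabolic cycles is therefore not enough for positivity. One needs a condition such as the repelling hypothesis of [1, Corollary 2.5].

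## 4. A direct proof of Theorem B

This section is independent of §§2–3. Put $c_i=f_c^i(0)$ and
$$D_n=(f_c^n)'(c)=f'(c_1)\cdots f'(c_n),\qquad F(t)=\sum_{n=0}^{q-1}\frac{t^n}{D_n}.$$
The equality in (2) is the chain rule, so we must show that $F(1)>0$. This is trivial for $q=1$. Assume $q\ge2$, so that $c\ne0$.

### Step 1. Two real observations

*The orbit lies in $(-\beta,\beta)$.* If $f_c(|c|)\ge|c|$, then $[|c|,\infty)$ is forward invariant and contains $c_2$, so $0$ is not periodic. Hence $f_c(|c|)<|c|$. This excludes $c>0$ and $c=-\beta$. So $-\beta<c<0$, and $[c,-c]$ is invariant.

*The function $s\mapsto f_s^q(0)$ does not vanish identically near $c$.* Otherwise, by analyticity, it vanishes on the largest open interval $H\ni c$ on which $f_s^i(0)\ne0$ for all $1\le i<q$. Since $0\notin H$, this interval has a finite right endpoint $s_*$, and $f_{s_*}^p(0)=0$ for some $1\le p<q$. Now $f$ is $C^1$ and $f'(0)=0$. So for $s\in H$ near $s_*$, the map $f_s^p$ is a contraction of a small interval $[-\delta,\delta]$ into itself. Its periodic point $0$ must then be fixed, contrary to $s\in H$.

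### Step 2. Pulling back

Extend $f$ to the half-planes $\pm\operatorname{Re}z>0$ by $f(z)=b\exp(-(\pm z)^{-\ell})$, using principal powers. Let $\Delta$ be a disc about $0$. Call a tuple $(z_1,\dots,z_q)$ of holomorphic functions on $\Delta$ *admissible* if $z_i(0)=c_i$, $z_q\equiv0$, and for every $\lambda\in\Delta$ the values $z_i(\lambda)$ are distinct and of modulus less than $\beta$.

*For every admissible $z$ there is an admissible $\hat z$ with*
$$
f(\hat z_i)=z_{i+1}-z_1\qquad(1\le i<q). \tag{5}
$$

Indeed, $0<|z_{i+1}-z_1|<2\beta=b\exp(-\beta^{-\ell})$ on $\Delta$. So $z_{i+1}-z_1=be^{-u_i}$, where $u_i$ is holomorphic, $u_i(0)=|c_i|^{-\ell}$ and $\operatorname{Re}u_i>\beta^{-\ell}$. Put
$$\hat z_i=\operatorname{sgn}(c_i)\,u_i^{-1/\ell}\quad(i<q),\qquad \hat z_q=0.$$
For $i<q$ we have $\hat z_i(0)=c_i$ and $0<|\hat z_i|<\beta$. Since $\ell\ge1$, the function $u_i^{-1/\ell}$ has positive real part, so (5) holds. The right sides of (5) are distinct at every $\lambda$, and hence so are the $\hat z_i$.

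### Step 3. Following one Taylor coefficient

Let $y_1=c+\lambda$ and $y_{i+1}=f(y_i)+y_1$ for $1\le i<q$. This is the critical orbit of $f_{c+\lambda}$. By Step 1,
$$y_q=a\lambda^m+O(\lambda^{m+1})\qquad\text{with } a\ne0,\quad m\ge1,$$
and $z^{(0)}=(y_1,\dots,y_{q-1},0)$ is admissible on a small disc $\Delta$. Let $z^{(k+1)}$ be the pullback of $z^{(k)}$ given by Step 2. For $1\le i<q$,
$$f(z_i^{(k+1)})-f(y_i)=(z^{(k)}_{i+1}-y_{i+1})-(z_1^{(k)}-y_1).$$
The left side equals $(f'(c_i)+O(\lambda))(z_i^{(k+1)}-y_i)$, and $f'(c_i)\ne0$. By induction on $k$, we get $z_i^{(k)}-y_i=v_{i,k}\lambda^m+O(\lambda^{m+1})$ for $1\le i\le q$, where
$$
v_{q,k}=-a,\qquad v_{i,0}=0,\qquad f'(c_i)\,v_{i,k+1}=v_{i+1,k}-v_{1,k}\qquad(1\le i<q). \tag{6}
$$

Since $|z_i^{(k)}|<\beta$ on $\Delta$, Cauchy's estimate gives a constant $C$ with $|v_{i,k}|\le C$ for all $i$ and $k$. So for $0<t<1$ the series $V_i(t)=\sum_{k\ge0}v_{i,k}t^k$ converge, and $|V_i(t)|\le C/(1-t)$. Equations (6) become
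$$
V_q=-\frac a{1-t},\qquad f'(c_i)V_i=t(V_{i+1}-V_1)\qquad(1\le i<q). \tag{7}
$$
Multiply the $i$th equation by $t^{i-1}/D_i$ and sum over $1\le i<q$. The sum telescopes to
$$
F(t)\,V_1(t)=-\frac{a\,t^{q-1}}{(1-t)D_{q-1}}. \tag{8}
$$
Consequently
$$|F(t)|\ge\frac{|a|\,t^{q-1}}{C\,|D_{q-1}|}$$
for $0<t<1$, and by continuity also for $t=1$. Since $F$ is real and $F(0)=1$, we conclude that $F(1)>0$. This proves (2).

### Step 4. Monotonicity

This deduction is standard. Fix $n$, and order the words $\Theta(s)=(\theta_1(s),\dots,\theta_n(s))$ lexicographically. Let $c\ge-\beta$ be arbitrary.

If $f_c^i(0)\ne0$ for $1\le i\le n$, then $\Theta$ is constant near $c$. Otherwise $0$ has some exact period $q\le n$. Then $\theta_1,\dots,\theta_{q-1}$ are constant near $c$, and $\theta_{q-1}(c)=\operatorname{sgn}D_{q-1}$, with the convention $\theta_0=1$. By (2), $\theta_q(s)=\operatorname{sgn}(s-c)$ near $c$.

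In both cases $\Theta(s)\le\Theta(c)\le\Theta(s')$ whenever $s\le c\le s'$ are close enough to $c$. Given $-\beta\le s_0<s_1$, apply this at
$$c=\sup\{s\in[s_0,s_1]:\Theta(s)\ge\Theta(s_0)\}.$$
The left inequality gives $\Theta(c)\ge\Theta(s_0)$, and the right one then forces $c=s_1$. So $\Theta$ is nondecreasing. Since $n$ was arbitrary, so is the kneading sequence. ∎
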